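\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rad}{rad}
\newcommand{\cM}{\mathcal{M}}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{}
\newtheorem*{convention}{Convention}

\title{The $W$-graph decomposition conjecture\\ via limits of Hecke algebra elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Kazhdan and Lusztig \cite{KL} introduced $W$-graphs to describe representations of the Hecke algebra $H$ of a Coxeter group $W$. Gyoja \cite{Gy} showed that for finite $W$ every irreducible representation comes from such a graph. His tool was an algebra $\Omega$ whose modules are the $W$-graphs, and he conjectured that its semisimple quotient has dimension $|W|$.

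\medskip
Hahn's decomposition conjecture is more precise: $\Omega$ should be block triangular, with one matrix ring on the diagonal for each irreducible character. The main theorem of his thesis \cite[Section 4.5]{H1} establishes this in types $I_2(m)$, $A_3$, $A_4$ and $B_3$; see also \cite{H2}. That proof first rewrites the braid relations as relations in a path algebra. It then builds the idempotents vertex by vertex, with a separate computation for each type. In \cite{H3} the conjecture is expected to hold for all $A_n$.

\medskip
The aim of this paper is a proof which needs neither the path relations nor these computations. We expand elements of $H$ as Laurent series in $v$ with coefficients in $\Omega$. Every edge between incomparable labels is the value at $v=0$ of such a series. Nakayama's lemma then produces all the matrix rings at once, and the required idempotents are the values at $v=0$ of the central idempotents of $H$. Triangularity follows from the labels and from the fact that a polynomial in $v+v^{-1}$ without a pole at $v=0$ is constant. For each type it only remains to inspect the well-known irreducible $W$-graphs. The proof works over every good ring and covers $A_n$ for all $n$.

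\medskip
Several ingredients have earlier sources. Taking leading coefficients at $v=0$ is the idea behind Lusztig's asymptotic algebra and Geck's leading matrix coefficients \cite[Ch.~1]{GJ}, and the induction along the cell order is familiar from cellular algebras. The special role of edges between incomparable labels goes back to the star operations of \cite{KL} and to Stembridge \cite{St}. The subalgebra $\Psi$ which they generate was introduced in \cite{H3}, where the commutator used below is also expanded, for commuting generators. The closest results for all $A_n$ are those of Chmutov \cite{Ch} and Nguyen \cite{Ng} on admissible $W$-graphs, whose weights are nonnegative integers. We do not use them.

\medskip
The first section recalls the definitions and states the theorem. The second proves a criterion for the conjecture, and the third applies it. The fourth section is not needed for the proof. It shows that the conjecture is false in type $D_4$, which seems not to have been noticed before.

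\section{The $W$-graph algebra}

\begin{convention}
Let $(W,S)$ be a finite Coxeter system. Let $k\subseteq\mathbb{C}$ be a good ring: it contains all $2\cos(2\pi/m_{st})$, and the lowest coefficients $f_\lambda$ of the Schur elements are units in it. The equal parameter Hecke algebra $H$ over $k[v^{\pm1}]$ is free of rank $|W|$, with $(T_s-v)(T_s+v^{-1})=0$. We put
\[u:=v+v^{-1},\qquad C_s:=T_s-v.\]
For $\lambda,\mu\in\Irr(W)$ we write $\lambda\prec\mu$ if the two-sided cell of $\lambda$ lies strictly below that of $\mu$, and $\lambda\preceq\mu$ if $\lambda\prec\mu$ or $\lambda=\mu$. The sign character is the smallest element.
\end{convention}

\begin{definition}[See \cite{Gy}, \cite{H1}, \cite{H3}]
The $k$-algebra $\Omega$ has generators $e_s,x_s$ for $s\in S$. Its relations are
\[e_s^2=e_s,\qquad e_se_t=e_te_s,\qquad e_sx_s=x_s,\qquad x_se_s=0,\]
together with the braid relations for the elements $v+x_s-ue_s$, imposed on the coefficient of each power of $v$. Thus there is a homomorphism
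\[\iota:H\to\Omega[v^{\pm1}],\qquad \iota(C_s)=x_s-ue_s.\]
For $I,J\subseteq S$ put
\[e_I:=\prod_{s\in I}e_s,\qquad E_I:=e_I\prod_{s\notin I}(1-e_s),\qquad X^s_{IJ}:=E_Ix_sE_J.\]
The $E_I$ are orthogonal idempotents with sum $1$, and $X^s_{IJ}=0$ unless $s\in I\setminus J$. For $s\in I\setminus J$ we call $X^s_{IJ}$ an \emph{inclusion edge} if $J\subsetneq I$, and a \emph{transversal edge} otherwise. Let $\Psi\subseteq\Omega$ be the subalgebra generated by the $E_I$ and the transversal edges.
\end{definition}

\begin{remark}
A $W$-graph is an $\Omega$-module $V$ with a finite $k$-basis of \emph{vertices}, each of which lies in some $E_IV$. The set $I$ is the \emph{label} of the vertex, and the matrix entries of the $x_s$ are the edge weights. The algebra $H$ acts on $V[v^{\pm1}]$ through $\iota$.
\end{remark}

\begin{conjecture}[Decomposition conjecture, see {\cite[Section 4.5]{H1}}]
There are elements $F^\lambda\in\Omega$, $\lambda\in\Irr(W)$, with the following properties.
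\begin{itemize}
\item[(Z1)] The $F^\lambda$ are orthogonal idempotents with sum $1$.
\item[(Z2)] Each $F^\lambda$ commutes with each $E_I$.
\item[(Z3)] $F^\lambda\Omega F^\mu=0$ unless $\lambda\preceq\mu$.
\item[(Z4)] $F^\lambda\Omega F^\lambda$ is a quotient of $k^{d_\lambda\times d_\lambda}$, where $d_\lambda=\lambda(1)$.
\end{itemize}
\end{conjecture}

\begin{remark}
Three supplementary properties are listed in \cite{H1}.
\begin{itemize}
\item[(Z5)] Each product $X^s_{IJ}X^t_{JI}$ has the form $\sum_\lambda\sigma_\lambda E_IF^\lambda$ with $\sigma_\lambda\in k^\times\cup\{0\}$.
\item[(Z6)] The antiautomorphism $\delta:e_s\mapsto1-e_s$, $x_s\mapsto-x_s$ sends $F^\lambda$ to $F^{\lambda^\dagger}$. Here $\lambda^\dagger$ is the dual of $\lambda$, twisted by $T_s\mapsto -T_s^{-1}$.
\item[(Z7)] Each diagram automorphism $\alpha$ sends $F^\lambda$ to $F^{\lambda^\alpha}$.
\end{itemize}
\end{remark}

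\begin{theorem}\label{main}
Let $W$ be of type $I_2(m)$, $B_3$ or $A_n$ with $n\ge1$. Then the decomposition conjecture holds, and $F^\lambda\Omega F^\lambda=\Psi F^\lambda\cong k^{d_\lambda\times d_\lambda}$. The idempotents also satisfy (Z6) and (Z7). They satisfy (Z5) in types $I_2(m)$, $B_3$ and $A_1,\dots,A_4$.
\end{theorem}

\section{A criterion for the decomposition conjecture}

\begin{convention}
Fix a $W$-graph $V_\lambda$ affording $\lambda$ for every $\lambda\in\Irr(W)$. Together they give a homomorphism
\[\rho:\Omega\to\cM:=\prod_\lambda\End_k(V_\lambda).\]
Throughout this section we assume
\begin{itemize}
\item[(T)] $\rho(\Psi)=\cM$.
\end{itemize}
Put $R:=k((v))$ and $RH:=R\otimes_{k[v^{\pm1}]}H$. We extend $\iota$ to $RH\to\Omega((v))$, and we apply $\rho$ to Laurent series coefficientwise.
\end{convention}

\subsection{Transversal edges}

\begin{lemma}[Limits of Hecke algebra elements]\label{limit}
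The map $\rho\iota:RH\to\cM((v))$ is an isomorphism. The homomorphism $\psi:=\iota\circ(\rho\iota)^{-1}$ sends $\cM[[v]]$ into $\Omega[[v]]$, and
\[\psi(\rho(\omega))=\omega+O(v)\qquad\text{for all }\omega\in\Psi.\]
In particular $\rho:\Psi\to\cM$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $L:=\iota^{-1}(\Omega[[v]])$, a $k[[v]]$-subalgebra of $RH$. The constant terms of the elements of $\iota(L)$ form a subalgebra of $\Omega$. It contains $\Psi$, because
\[\iota(-vC_s)=e_s+O(v),\qquad \iota(-v[C_s,C_t])=[x_s,e_t]+[e_s,x_t]+O(v),\]
and for $s\in I\setminus J$ and $t\in J\setminus I$ we have
\[E_I\big([x_s,e_t]+[e_s,x_t]\big)E_J=X^s_{IJ}+X^t_{IJ}=X^s_{IJ}.\]
By (T), the submodule $\rho\iota(L)$ of $\cM[[v]]$ therefore maps onto $\cM$. Nakayama's lemma gives $\rho\iota(L)=\cM[[v]]$. So $\rho\iota:RH\to\cM((v))$ is a surjection between free $R$-modules of the same rank $|W|=\sum_\lambda d_\lambda^2$, and hence is bijective. Moreover $\psi(\cM[[v]])=\iota(L)\subseteq\Omega[[v]]$.

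Given $\omega\in\Psi$, choose $h\in L$ with $\iota(h)=\omega+O(v)$. Then $\rho(\omega)-\rho\iota(h)\in v\cM[[v]]$, and applying $\psi$ gives $\psi(\rho(\omega))=\omega+O(v)$. In particular $\rho$ is injective on $\Psi$.
\end{proof}

\begin{definition}\label{defF}
We identify $\Psi$ with $\cM$ by means of $\rho$. Then $\psi(a)=a+O(v)$ for $a\in\Psi$, and $\psi\rho\iota=\iota$ gives
\begin{equation}\label{eq1}
\psi\big(\rho(x_s)-ue_s\big)=x_s-ue_s.
\end{equation}
Let $F^\lambda\in\Psi$ be the identity of the factor $\End_k(V_\lambda)$. These are central idempotents of $\Psi$, so (Z1) and (Z2) hold.
\end{definition}

\subsection{Inclusion edges}

\begin{theorem}\label{criterion}
In addition to (T), suppose that every $\mu\in\Irr(W)$ satisfies one of the following two conditions.
\begin{itemize}
\item[(L)] No label of $V_\mu$ is a proper subset of a label of $\bigoplus_{\lambda\not\prec\mu}V_\lambda$.
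\item[(P)] There is a vertex $y$ of $V_\mu$, with label $J$, such that no other vertex of $\bigoplus_{\lambda\not\prec\mu}V_\lambda$ has a label containing $J$. Moreover every vertex of $V_\mu$ equals $hy$ for some $h$ in the $k[u]$-algebra generated by the $C_s$.
\end{itemize}
Then (Z3) holds, and $F^\mu\Omega F^\mu=\Psi F^\mu\cong\End_k(V_\mu)$ for all $\mu$.
\end{theorem}

\begin{proof}
Both assertions follow by multiplying the inclusion
\[\Omega F^\mu\subseteq\Psi F^\mu+N,\qquad N:=\sum_{\lambda\prec\mu}F^\lambda\Omega,\]
on the left by the idempotents $F^\lambda$. We prove this inclusion by induction along $\prec$. By the induction hypothesis $N$ is a two-sided ideal. It suffices to show that
\begin{equation}\label{eq2}
x_sF^\mu\in\Psi F^\mu+N\qquad\text{for all }s\in S.
\end{equation}
Indeed, since $\Psi F^\mu=F^\mu\Psi$, the right hand side is then a left ideal containing $F^\mu$.

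\medskip
Case (L). We have $x_sF^\mu=\sum_{I,J}X^s_{IJ}F^\mu$, where $J$ runs over the labels of $V_\mu$ and $s\in I\setminus J$. The transversal terms lie in $\Psi F^\mu$. In the other terms $I\supsetneq J$, so $E_I=\sum_{\lambda\prec\mu}F^\lambda E_I\in N$. This proves \eqref{eq2}.

\medskip
Case (P). Write $\equiv$ for equality in $(\Omega/N)((v))$. Put $\pi:=e_JF^\mu$. This is the projection of $V_\mu$ onto $ky$, and $e_J=\pi+\sum_{\lambda\prec\mu}e_JF^\lambda$.

\smallskip
Step 1: $\psi(\pi)\pi\equiv\pi$.

For $\lambda\prec\mu$ the image of $\psi(F^\lambda)$ in $(\Omega/N)[[v]]$ is an idempotent with constant term $0$, so it vanishes. Hence $\psi(e_J)\equiv\psi(\pi)$, and also $e_J\equiv\pi$.

Left multiplication by $e_s$ fixes $\rho(x_s)-ue_s$. By \eqref{eq1}, left multiplication by $\psi(e_s)$ therefore fixes $x_s-ue_s$. For $s\in J$ it then fixes $(x_s-ue_s)e_J=-ue_J$. Since $u\in R^\times$, we get $\psi(e_J)e_J=e_J$, and the claim follows.

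\smallskip
Step 2: $\psi(a)\pi\equiv a$ for all $a\in\Psi\pi$.

By (P) there is a polynomial $h$ in $u$ and the $C_s$ with $hy=ay$, that is, $\rho\iota(h)\pi=a$. Step 1 gives
\[\psi(a)\pi=\iota(h)\psi(\pi)\pi\equiv\iota(h)\pi.\]
The left hand side is a power series in $v$ with constant term $a$. The right hand side is a polynomial in $u$. A polynomial in $u$ of degree $d>0$ has a nonzero term in $v^{-d}$. So both sides are constant modulo $N$, and the claim follows.

\smallskip
Step 3: Proof of \eqref{eq2}.

For $a\in\Psi\pi$, equation \eqref{eq1} and Step 2 give
\[(x_s-ue_s)a\equiv(x_s-ue_s)\psi(a)\pi=\psi\big(\rho(x_s)a-ue_sa\big)\pi\equiv\rho(x_s)a-ue_sa.\]
Thus $x_sa\equiv\rho(x_s)a$. Since $F^\mu\in\Psi\pi\Psi$, we obtain $x_sF^\mu\equiv\rho(x_s)F^\mu$.
\end{proof}

\section{The conjecture in special cases}

\subsection{Preparations}

\begin{lemma}\label{checkT}
\leavevmode
\begin{itemize}
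\item[a.] Suppose that the vertices of a $W$-graph $V$ have distinct labels, and that they are connected by pairs of opposite transversal edges with weights in $k^\times$. Then $\Psi\to\End_k(V)$ is surjective.
\item[b.] Suppose that each map $\Psi\to\End_k(V_\lambda)$ is surjective. Suppose also that, for each maximal ideal $\mathfrak m$ of $k$, the $\Psi$-modules $V_\lambda/\mathfrak mV_\lambda$ are pairwise nonisomorphic. Then (T) holds.
\end{itemize}
\end{lemma}

\begin{proof}
a. The $E_I$ give the diagonal matrix units. The given edges are unit multiples of further matrix units, and these generate all the others.

b. By the density theorem $\Psi$ maps onto $\cM/\mathfrak m\cM$ for each $\mathfrak m$. So the finitely generated $k$-module $\cM/\rho(\Psi)$ is zero.
\end{proof}

\subsection{The decomposition conjecture for $I_2(m)$}

\begin{remark}
Since $I_2(3)=A_2$, we assume $m\ge4$. Put $\zeta:=e^{2\pi i/m}$ and $\sigma_j:=2+\zeta^j+\zeta^{-j}$. The irreducible representations are given by the following graphs \cite[Section 8.3]{GP}:
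\begin{itemize}
\item the single vertices $\emptyset$ and $\{1,2\}$;
\item the graphs $\{1\}\leftrightarrows\{2\}$ with weights $1$ and $\sigma_j$, for $1\le j<m/2$;
\item for even $m$, the single vertices $\{1\}$ and $\{2\}$.
\end{itemize}
There are three two-sided cells, with the trivial character alone at the top and the sign character alone at the bottom. The reflection representation has $f_\lambda=m/(2-\zeta-\zeta^{-1})$.
\end{remark}

\begin{lemma}\label{dihedral}
These graphs satisfy (T), and each satisfies (L).
\end{lemma}

\begin{proof}
Condition (L) is clear. Since $k$ is good,
\[\frac{m}{(1-\zeta)(1-\zeta^{-1})}=\prod_{r=2}^{m-2}(1-\zeta^r)\]
is a unit. The factor $1-\zeta^2$ is divisible by $1-\zeta^{\pm1}$, so $1-\zeta^r$ is a unit of $k[\zeta]$ whenever $m\nmid r$. For distinct $j,l$ with $1\le j,l<m/2$, the elements
\[\sigma_j=\zeta^{-j}\Big(\frac{1-\zeta^{2j}}{1-\zeta^j}\Big)^2,\qquad \sigma_j-\sigma_l=\zeta^{-j}(1-\zeta^{j+l})(1-\zeta^{j-l})\]
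are therefore units of $k[\zeta]$. They are units of $k$, because $k[\zeta]$ is integral over $k$.

Now Lemma \ref{checkT} applies. Modulo $\mathfrak m$, the two-vertex graphs are distinguished by the trace $\sigma_j$ of $X^1_{\{1\}\{2\}}X^2_{\{2\}\{1\}}$, and the others by their labels.
\end{proof}

\subsection{The decomposition conjecture for $A_n$}

\begin{remark}\label{typeAfacts}
We use the following classical facts about the Kazhdan--Lusztig graph of the symmetric group; see \cite[Sections 1, 2, 4, 5]{KL} and \cite[Ch.~6]{BB}. Let $w\mapsto(P(w),Q(w))$ be the Robinson--Schensted correspondence.
\begin{itemize}
\item[a.] The left cells are the fibres of $Q$, and the two-sided cells are the fibres of the shape. All left cells of a given shape afford the same irreducible character. This gives a bijection between shapes and $\Irr(W)$.
\item[b.] The label of $w$ is its left descent set. It consists of the $s_i$ for which $i+1$ lies in a lower row of $P(w)$ than $i$. The right descent set is constant on left cells. Transversal edges have weight $1$.
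\item[c.] If $sw>w$, then $sw\le_Lw$, and $C_s$ sends the vertex $w$ to $sw$ plus an integral combination of shorter vertices. If $ws>w$, then $ws\le_Rw$.
\item[d.] For $m_{st}=3$, the element $(1-e_t)x_se_t\in\Psi$ acts on a left cell as the star operation. It maps the vertices whose label contains $t$ but not $s$ injectively to vertices, and kills all other vertices. Any vertex of a left cell can be carried to any other by such operations.
\end{itemize}
Given $\mu$, let $W_J$ be the Young subgroup whose blocks, from left to right, have the column lengths of the corresponding shape. Its longest element $w_J$ has this shape. Let $V_\mu$ be the left cell of $w_J$.
\end{remark}

\begin{lemma}\label{typeA}
These graphs satisfy (T), and each satisfies (P) with $y=w_J$.
\end{lemma}

\begin{proof}
Let $w$ be a vertex of $V_\lambda$ whose label contains $J$. Then $w=w_Jx$ with lengths adding. So $w\le_Rw_J$, and $\lambda\preceq\mu$. If $\lambda=\mu$, the entries of each block occupy successively lower rows of $P(w)$. This forces the first block to fill the first column, the second block to fill the second column, and so on. Hence $P(w)=P(w_J)$ and $w=w_J$.

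Every vertex $w\ne w_J$ of $V_\mu$ has right descent set $J$, so $w=xw_J$ with lengths adding and $x\ne1$. Choose $s$ with $sx<x$. Then $w\le_Lsw\le_Lw_J$, so $sw$ is a vertex of $V_\mu$. Applying $C_s$ to it gives $w$ plus shorter vertices. Induction on the length completes the proof of (P).

The element $e_J$ acts on $V_\mu$ as the projection onto $w_J$. Multiplying it on both sides by star operations gives all matrix units. If $V_\lambda$ and $V_\mu$ are isomorphic modulo $\mathfrak m$, then $e_JV_\lambda\ne0$, so $\lambda\preceq\mu$. By symmetry $\lambda=\mu$. Lemma \ref{checkT}.b now gives (T).
\end{proof}

\subsection{The decomposition conjecture for $B_3$}

\begin{remark}
Let $S=\{0,1,2\}$ with $m_{01}=4$ and $m_{12}=3$. A good ring contains $\frac12$. The table lists $W$-graphs for the ten irreducible characters, in the same order as their bipartitions. A vertex is denoted by its label. The symbol $\leftrightarrow$ stands for two opposite edges of weight $1$, and $\Leftrightarrow$ for two opposite edges of weights $1$ and $2$.
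\[\begin{array}{c|l|l}
\text{row}&\text{characters}&\text{graphs}\\\hline
1&(3,\emptyset)&\emptyset\\
2&(\emptyset,3);\ (21,\emptyset);\ (2,1)&0;\quad 1\leftrightarrow2;\quad 0\Leftrightarrow1\leftrightarrow2\\
3&(1,2)&0\leftrightarrow1\leftrightarrow02\\
4&(11,1)&1\leftrightarrow02\leftrightarrow12\\
5&(111,\emptyset);\ (\emptyset,21);\ (1,11)&12;\quad 02\leftrightarrow01;\quad 12\Leftrightarrow02\leftrightarrow01\\
6&(\emptyset,111)&012
\end{array}\]
These graphs are standard. They can be checked directly from the braid relations, which for $m_{st}=2,3,4$ say that
\begin{equation}\label{eq3}
C_sC_t,\qquad C_sC_tC_s-C_s,\qquad (C_sC_t)^2-2C_sC_t,
\end{equation}
respectively, is symmetric in $s$ and $t$. The rows are the families \cite[Section 6.5]{GP}, that is, they correspond to the two-sided cells. The cell order is the closure order of the special unipotent classes \cite[Section 5]{Ge}. Here it is a chain, decreasing from row 1 to row 6.
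\end{remark}

\begin{lemma}\label{typeB}
These graphs satisfy (T), and each satisfies (L) or (P).
\end{lemma}

\begin{proof}
No two of the graphs have the same set of labels, so Lemma \ref{checkT} gives (T). Rows 1, 2, 5 and 6 satisfy (L), as one sees from the sizes of the labels.

Write $y_I$ for the vertex with label $I$. Row 3 satisfies (P) with $y=y_{02}$, since $C_1y_{02}=y_1$ and $C_0y_1=y_0+y_{02}$. Row 4 satisfies (P) with $y=y_{12}$, since $C_0y_{12}=y_{02}$ and $C_1y_{02}=y_1+y_{12}$. In both cases the table shows that no other vertex in that row or above has a label containing that of $y$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{dihedral}, \ref{typeA} and \ref{typeB}, Definition \ref{defF} and Theorem \ref{criterion} apply. They give (Z1)--(Z4) and the description of $F^\lambda\Omega F^\lambda$.

By construction $F^\lambda$ is the constant term of $\iota(\epsilon_\lambda)$, where $\epsilon_\lambda\in RH$ is the central idempotent of $\lambda$. We have $\delta(\iota(T_s))=\iota(-T_s^{-1})$ and $\alpha(\iota(T_s))=\iota(T_{\alpha(s)})$. So $\delta$ and $\alpha$ send $\iota(\epsilon_\lambda)$ to $\iota(\epsilon_{\lambda^\dagger})$ and $\iota(\epsilon_{\lambda^\alpha})$. Taking constant terms gives (Z6) and (Z7).

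A nonzero product $X^s_{IJ}X^t_{JI}$ has transversal factors, so it can be computed in $\Psi=\cM$. In the types listed for (Z5), the labels within each $V_\lambda$ are distinct; for $A_1,\dots,A_4$ this is read off from the standard tableaux with at most five boxes. The product therefore acts on $E_IV_\lambda$ as $0$ or as the product of two transversal weights, and these weights are units.
\end{proof}

\begin{corollary}[Gyoja's conjecture]
In the types of Theorem \ref{main} we have $\dim_KK\Omega/\rad(K\Omega)=|W|$ for every field $K\supseteq k$.
\end{corollary}

\begin{proof}
We have $\Omega=\Psi\oplus\bigoplus_{\lambda\prec\mu}F^\lambda\Omega F^\mu$. The second summand is a nilpotent ideal, and $K\Psi\cong\prod_\lambda K^{d_\lambda\times d_\lambda}$.
\end{proof}

\section{A counterexample in type $D_4$}

\begin{remark}
Condition (T) requires the irreducible graphs to stay irreducible when their inclusion edges are deleted. In type $D_4$ there is a graph for which this fails, and it refutes the conjecture itself. The example does not contradict Gyoja's conjecture.
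\end{remark}

\begin{theorem}
In type $D_4$, conditions (Z1), (Z3) and (Z4) cannot all hold, for any good ring and any partial order on $\Irr(W)$.
\end{theorem}

\begin{proof}
The conditions survive extension of scalars, so let $k=\mathbb{C}$.

\medskip
Step 1: The conditions force self-extensions of simple modules to split.

Let $V$ be simple, and let $\lambda$ be minimal with $F^\lambda V\ne0$. By (Z3), $F^\lambda V$ is a submodule, so it equals $V$. The idempotent $F^\lambda$ then acts as the identity on every extension of $V$ by $V$. So $\Omega$ acts on the extension through $F^\lambda\Omega F^\lambda$, which is semisimple by (Z4).

\medskip
Step 2: A simple module.

Let $S=\{0,1,2,3\}$ with central node $0$, and let $\{i,j,l\}=\{1,2,3\}$. Let $V$ have the eight vertices $a,b,y_i,z_i$, with labels $\{0\}$, $\{1,2,3\}$, $\{0,i\}$, $\{j,l\}$ respectively. Put
\[x_0b=a,\qquad x_0z_i=y_j+y_l,\qquad x_ia=b+y_i,\qquad x_iy_j=z_l,\qquad x_iz_i=2b,\]
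and let $x_s$ kill the vertices whose label contains $s$. Both $C_1C_2$ and $C_2C_1$ act by
\[a\mapsto z_3-ub,\quad y_1,y_2\mapsto-uz_3,\quad y_3\mapsto2b,\quad z_1,z_2\mapsto-2ub,\quad z_3\mapsto u^2z_3,\quad b\mapsto u^2b.\]
Both $C_0C_1C_0-C_0$ and $C_1C_0C_1-C_1$ act by
\[z_1\mapsto2y_1,\qquad b,y_2,y_3\mapsto-uy_1,\qquad a,z_2,z_3\mapsto u^2y_1,\qquad y_1\mapsto(u-u^3)y_1.\]
By \eqref{eq3} and symmetry, $V$ is a $W$-graph. Its labels are distinct and it is strongly connected, so it is a simple $\Omega$-module.

\medskip
Step 3: A nonsplit self-extension.

Let $p$ be the coordinate projection onto the span of $a$ and $b$. Define $q\in\End(V)$ by
\[qa=y_1+y_2+y_3,\qquad qz_i=-2b,\qquad qb=qy_i=0.\]
Then $[e_s,p]=0$ and $[e_s,q]=[x_s,p]$. Indeed, the last two commutators vanish for $s=0$. For $s=i$ both send $a\mapsto y_i$ and $z_i\mapsto-2b$, and kill the other vertices. With $g:=up+q$ it follows that
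\[[x_s-ue_s,\,g]=[x_s,q]=:\xi_s,\]
which does not depend on $u$. Since $q$ preserves $e_sV$, we have $e_s\xi_s=\xi_s$ and $\xi_se_s=0$. Let $e_s$ act diagonally on $V\oplus V$, and let $x_s$ act by $\left(\begin{smallmatrix}x_s&\xi_s\\0&x_s\end{smallmatrix}\right)$. The resulting operators $C_s$ are obtained from $C_s\oplus C_s$ by conjugation with $\left(\begin{smallmatrix}1&g\\0&1\end{smallmatrix}\right)$, so the braid relations hold. This is an extension of $V$ by $V$.

A splitting would give $g'\in\End(V)$ commuting with all $e_s$ and satisfying $\xi_s=[x_s,g']$. Such a $g'$ is diagonal, because the labels are distinct. So $\xi_1a$ would lie in the span of $b$ and $y_1$. But $\xi_1a=z_2+z_3$. This contradicts Step 1.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}, Springer, 2005.
\bibitem{Ch} M. Chmutov, \emph{Type A molecules are Kazhdan--Lusztig}, arXiv:1307.8354.
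\bibitem{Ge} M. Geck, \emph{On the Kazhdan--Lusztig order on cells and families}, Comment. Math. Helv. 87 (2012), arXiv:0910.4689.
\bibitem{GJ} M. Geck and N. Jacon, \emph{Representations of Hecke algebras at roots of unity}, Springer, 2011.
\bibitem{GP} M. Geck and G. Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.
\bibitem{Gy} A. Gyoja, \emph{On the existence of a $W$-graph for an irreducible representation of a Coxeter group}, J. Algebra 86 (1984), 422--438.
\bibitem{H1} J. Hahn, \emph{Gyojas $W$-Graph-Algebra und zellul\"are Struktur von Iwahori-Hecke-Algebren}, dissertation, Jena, arXiv:1801.08834.
\bibitem{H2} J. Hahn, \emph{$W$-graphs and Gyoja's $W$-graph algebra}, Nagoya Math. J. (2017), arXiv:1405.4794.
\bibitem{H3} J. Hahn, \emph{A reduction theorem for the $W$-graph decomposition conjecture}, arXiv:1707.02952.
\bibitem{KL} D. Kazhdan and G. Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979), 165--184.
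\bibitem{Ng} V. M. Nguyen, \emph{Type A-admissible cells are Kazhdan--Lusztig}, arXiv:1807.07457.
\bibitem{St} J. R. Stembridge, \emph{Admissible $W$-graphs}, Represent. Theory 12 (2008), 346--368.
\end{thebibliography}

\end{document}
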